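# The trefoil's unknotting partners from one braid identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranowski, Kabkov and Tubbenhauer found infinitely many two-bridge knots $P_m$ with $u(P_m)=3$ whose connected sums with a trefoil can be unknotted by three crossing changes. Both halves of their proof use a computer. We give a short proof by hand. For the upper bound we change one crossing of a 3-braid, slide a clasp through the braid, and change the crossing back. For the lower bound, a characteristic vector determines almost all of a lattice embedding.

## 1. Introduction

Let $u(K)$ be the unknotting number of a knot $K$. Brittenham and Hermiller [BH1] showed that $u$ is not additive under connected sum, and Wang and Zhang [WZ] verified their example by pictures. Brittenham and Hermiller then found by computer that $u(3_1\# 10_6)\le 3$ for a suitable choice of mirror images [BH2]. This left the case of the trefoil open, since $u(10_6)$ is only known to be 2 or 3. Dranowski, Kabkov and Tubbenhauer settled it by varying that example.

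Fix a trefoil $T$. For $m\ge1$, let $P_m$ be the two-bridge knot with fraction $(104m+37)/104$, mirrored if necessary so that its signature and that of $T$ have opposite signs.

**Theorem** ([DKT]). *For $m=2,4$ and every integer $m\ge6$, the knots $P_m$ are pairwise distinct prime two-bridge knots with $u(P_m)=3$ and*
$$2\le u(T\# P_m)\le 3<4=u(T)+u(P_m).$$

The first of these, $P_2$, is the fourteen-crossing knot with fraction $245/104$. Its name in the knot tables is $14a7385$, up to mirror. We take this label from [DKT] and make no use of it.

The proof in [DKT] is the only earlier one I know. Its upper bound rests on six identifications of link exteriors, made by comparing triangulations in SnapPy. Its lower bound is a lattice argument for $m=4$ and $m\ge6$. For $m=2$ it needs a separate enumeration of quadratic forms and a machine calculation of Heegaard Floer correction terms.

**What is new.** The contribution of this paper is a proof that needs no computer and no Floer homology.

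1. The upper bound follows from one identity in the 3-braid group (Lemma 1), for all $m$ at once. The lemma holds for an arbitrary tangle and shows what the trefoil summand is used for. I found it by rewriting the diagrams of [BH2, DKT], but the proof does not refer to them.
2. The lower bound starts from the same lattice embedding as [DKT]. The new step is to use the evenness of Owens's filling. It forces alternate vertices of the plumbing to partition the coordinates (Lemma 4). The remaining argument is short and includes $m=2$.

Besides standard facts on rational tangles and two-bridge knots, we use three published theorems, all of which are also used in [DKT]. Write $\Sigma(K)$ for the branched double cover and $\sigma(K)$ for the signature, with $\sigma=-2$ for the right-handed trefoil.

* **Owens** [O, inequality (1), Theorem 3, Lemma 2.2 and the paragraph after it]. If $\sigma(K)=4$ and $u(K)\le2$, then $\Sigma(K)$ bounds a smooth, compact, simply connected 4-manifold whose intersection lattice is even, is positive definite of rank four, and contains two orthogonal vectors of square two. (This refinement of the Montesinos trick is proved without Floer homology. In Owens's notation the Gram matrix has diagonal $m_1,2,m_2,2$, and $m_1,m_2$ are even because both changed crossings must be negative.)
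* **Donaldson** [D]. A positive definite intersection lattice of a smooth, closed, simply connected 4-manifold is isomorphic to the standard lattice $\mathbb Z^n$.
* **Scharlemann** [S]. Knots with unknotting number one are prime.

## 2. Conventions and first properties

We use Conway's calculus of tangles [C, KL]. The tangle $X+Y$ has $X$ to the left of $Y$, and $X*Y$ has $X$ above $Y$. The closure $N(X)$ joins the two upper ends and the two lower ends.

Write $[r]$ for the rational tangle with fraction $r\in\mathbb Q\cup\{\infty\}$. Write $[a_0,\dots,a_k]$ for the one with fraction $a_0+1/(a_1+\dots+1/a_k)$. A quarter turn in the plane takes $[r]$ to $[-1/r]$, and $N([\infty])$ is the unknot. For an integer $k$,
$$[r]+[k]=[k]+[r]=[r+k],\qquad [r]*[1/k]=\Big[\frac1{k+1/r}\Big].$$
Sliding twists along the two lower connecting arcs gives
$$N\big((X*[1/k])+Y\big)=N\big(X+(Y*[1/k])\big).\tag{1}$$

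The theorem is unchanged by mirroring both summands, so we take $T$ right-handed. We choose the crossing $[1]$ so that $T=N([3])$. With this convention the standard facts on two-bridge knots [BZ, Chapter 12] read as follows.

The manifold $\Sigma(N([r]))$ is $r$-surgery on the unknot. If
$$r=\langle c_1,\dots,c_k\rangle:=c_1-1/(c_2-\dots-1/c_k),$$
then it bounds the linear plumbing with weights $c_1,\dots,c_k$. If all the $c_i$ are even, the plumbing matrix is a symmetrized Seifert matrix of $N([r])$. For example, $3/2=\langle2,2\rangle$ gives the left-handed trefoil, of signature $2$.

Put $p=104m+37$. Then
$$\frac p{104}=\langle m,-2,2,2,2,2,4,-2\rangle=\langle m+1,2,2,-4,4,2\rangle .$$
One of these expansions has only even entries. The pivots of its matrix are the tails of the continued fraction, and each tail has the sign of its first entry. So the signature is $6-2$ or $5-1$. Since $\sigma(T)=-2$, we conclude that
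$$P_m=N([p/104])=N([m,2,1,4,3,2]),\qquad \sigma(P_m)=4.$$

Three crossing changes turn $[m,2,1,4,3,2]$ into $[m,2,-1,4,-1,2]=[\infty]$. Hence
$$u(P_m)\le3.\tag{2}$$
These two routine calculations are as in [DKT].

## 3. Three crossing changes for the sum

Draw 3-braids from left to right, with positions $1,2,3$ numbered from the top. For a tangle $X$ with four ends, let $X_i$ be $X$ inserted at positions $i,i+1$, with a straight strand in the remaining position. Products are concatenations. The braid generators are $a=[1]_1$ and $b=[1]_2$, and they satisfy $aba=bab$.

**Lemma 1.** *For every tangle $X$, two crossing changes and isotopies fixing the endpoints turn $X_1\,b^3a^3$ into $b^3a^3\,X_2$.*

*Proof.* In the braid $\delta=ba$, one strand passes on the same side of the other two, which move from positions $1,2$ to positions $2,3$. Sliding $X$ along these two strands gives $X_1\delta=\delta X_2$. The full twist $\delta^3$ commutes with any tangle having three ends on each side: rotate that tangle once about the horizontal axis. Therefore
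$$X_1\,\delta^4=\delta^4X_2 .$$
Now $\delta^3=b(aba)ba=b^2ab^2a$. Since $\delta^3$ is central,
$$\delta^4=b\,\delta^3a=b^3a\,\underline{b^2}\,a^2 .$$
Changing one of the two underlined crossings cancels them both and leaves $b^3a^3$. So
$$X_1\,b^3a^3\ \longrightarrow\ X_1\,\delta^4=\delta^4X_2\ \longrightarrow\ b^3a^3\,X_2,$$
where each arrow is one crossing change. ∎

**Lemma 2.** *Suppose that $K=N([r]+[3]+[s])$ is a knot. Then two crossing changes turn $T\# K$ into*
$$N\big([-1/s]+([3]*[r])+[-1/3]\big).$$

*Proof.* Put $X=[r]$ and $Y=[s]$. Append $Y_1$ to both words in Lemma 1 and take braid closures.

In $X_1b^3a^3Y_1$, only $b^3$ involves the third position. Closing that position ties the trefoil $T$ into the second strand. The closure is therefore $T\# N(X+[3]+Y)$.

Draw the closure of $b^3a^3X_2Y_1$ clockwise, with the third position innermost. Place its four factors at the north, east, south and west:

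```
      .-----------------------------------.
      |      .-------[ b^3 ]-------.      |
      |      |       |     |       |      |
      [  Y   ]       |     |       [ a^3  ]
      |      |       |     |       |      |
      |      '-------[  X  ]-------'      |
      '-----------------------------------'
```

The west and east boxes have each made a quarter turn, so they are $[-1/s]$ and $[-1/3]$. The south box has made a half turn, so it is still $[r]$. The middle column is thus $[3]*[r]$, and the two outer arcs form the closure $N$. ∎

**Proposition 3.** *For every $m\ge1$, we have $u(T\# P_m)\le3$.*

*Proof.* Take $r=1/2$ and $s=(3m+1)/(14m+5)$. Then $[r]+[3]=[3,2]$ and $[s]=[0,4,1,2,m]$. Move the twist regions from the second summand to the first, using (1) for the vertical ones:
$$
\begin{aligned}
K&=N([3,2]+[0,4,1,2,m])=N([0,4,3,2]+[1,2,m])\\
&=N([1,4,3,2]+[0,2,m])=N([0,2,1,4,3,2]+[m])=P_m .
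\end{aligned}
$$
Since $[3]*[1/2]=[3/7]$, Lemma 2 turns $T\# P_m$ into
$$N\big([-1/s]+[3/7]+[-1/3]\big)$$
by two crossing changes. A third change turns $[3/7]=[1,-2,4]$ into $[1,0,4]=[5]$. Now
$$[-1/s]+[5]=\Big[\frac m{3m+1}\Big]=[m]*[1/3].$$
By (1), the resulting knot is
$$N\big(([m]*[1/3])+[-1/3]\big)=N([m]+[\infty])=N([\infty]),$$
which is the unknot. ∎

The same calculation with $m=0$ proves the inequality $u(3_1\#10_6)\le3$ of [BH2].

## 4. The partners need three changes

Throughout this section, suppose that $m\ge2$ and $u(P_m)\le2$. Let $G$ be the lattice with basis $v_1,\dots,v_{m+4}$, whose squares are
$$\underbrace{2,\dots,2}_{m-1},\ 4,\ 6,\ 2,\ 2,\ 3,$$
with $v_i\cdot v_{i+1}=1$ and all other products zero. We identify the coordinates of $\mathbb Z^n$ with its standard basis vectors.

**Lemma 4.** *There is an isometric embedding $G\subset\mathbb Z^{m+8}$ with the following properties.*

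1. *$G$ is primitive, that is, $\mathbb Z^{m+8}/G$ is torsion-free.*
2. *The vectors $v_1,v_3,v_5,\dots$ are the indicator vectors of the parts of a partition of the coordinates. We call these parts **blocks**.*
3. *There are two disjoint pairs of coordinates, called **twin pairs**, such that every vector of $G$ is constant on each pair.*

*Proof.* We have $\langle4,6,2,2,3\rangle=141/37$, and prefixing $m-1$ twos gives $p/(p-104)$. So the positive definite linear plumbing $V$ with lattice $G$ has boundary $-\Sigma(P_m)$. Let $W$ be the filling of $\Sigma(P_m)$ given by Owens's theorem, and let $L$ be its lattice.

Donaldson's theorem, applied to $Z=V\cup W$, gives
$$G\oplus L\subset H_2(Z)=\mathbb Z^{m+8}.$$
Both $G$ and $L$ have determinant $p$, so the index is $p$, which is odd. The quotient $H_2(Z)/G$ injects into $H_2(Z,V)\cong H^2(W)$, which is torsion-free. This proves property 1.

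Consider $w=v_1+v_3+v_5+\cdots$, the Wu class of the plumbing. For odd $i$ we have $w\cdot v_i=v_i\cdot v_i$. For even $i$ we have $w\cdot v_i=2$, unless $v_i$ is the last vector, in which case $w\cdot v_i=1$. So $w\cdot v\equiv v\cdot v \pmod 2$ for all $v\in G$.

This congruence also holds on $L$, because $L$ is even and orthogonal to $w$. Since the index is odd, it holds on all of $\mathbb Z^{m+8}$. Thus every entry of $w$ is odd, and the supports of $v_1,v_3,\dots$ cover all $m+8$ coordinates. But the squares of these vectors add up to
$$m+6+2\quad(m\text{ even}),\qquad (m-1)+4+2+3\quad(m\text{ odd}),$$
which is exactly $m+8$. So their supports are disjoint and their nonzero entries are $\pm1$. Changing the signs of coordinates gives property 2, with $w=(1,\dots,1)$.

The two orthogonal vectors of square two in $L$ are orthogonal to $w$, so each is a difference of two coordinates. Being orthogonal to each other, they have disjoint supports. They are also orthogonal to $G$, which gives property 3. ∎

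Rename the basis of $G$, in order, as
$$x_1,\dots,x_{m-1},\ A,\ B,\ y,\ z,\ C .$$
Thus $A,B,C$ have squares $4,6,3$, and the others have square two.

Each twin pair lies in a single block, by properties 2 and 3. We claim that each basis vector of square two is a sum of two coordinates, neither of them a twin.

* If its index is odd, it is a block of size two. This block is not a twin pair, because its product with a neighbour is odd.
* If its index is even, it has product $1$ with two different blocks. It therefore has exactly one nonzero entry in each of them, equal to $1$. By property 3, neither entry is at a twin.

The product of two such vectors is the number of coordinates they share. So there are distinct coordinates $g_1,\dots,g_m,f_1,f_2,f_3$, none of them a twin, with
$$x_i=g_i+g_{i+1},\qquad y=f_1+f_2,\qquad z=f_2+f_3 .$$
The remaining coordinates are the four twins and one more, which we call $h$. Let $t_1,t_2$ be the indicator vectors of the twin pairs. Note that a vector orthogonal to all the $x_i$ restricts on $g_1,\dots,g_m$ to a multiple of
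$$g=g_1-g_2+g_3-\cdots,\qquad\text{where } g\cdot g=m .$$

**Proposition 5.** *If $m\ge7$ is odd or $m\ge2$ is even, then $u(P_m)\ge3$.*

*Proof.* We show that the embedding above cannot exist.

**Odd $m\ge7$.** The blocks are $x_1,x_3,\dots,x_{m-2},A,y,C$. Here $A$ contains $g_m$ and $C$ contains $f_3$. Their sizes are four and three, so after numbering the twin pairs,
$$A=g_m+h+t_1,\qquad C=f_3+t_2 .$$
The vector $B$ is orthogonal to all the $x_i$ and has square $6<m$, so it vanishes on the $g_i$. Let $k$ be its entry on the pair $t_2$. The equations $B\cdot C=B\cdot z=0$ and $B\cdot y=1$ show that its entries on $f_1,f_2,f_3$ are $(1-2k,\,2k,\,-2k)$. Since $B\cdot B=6$, we get $k=0$. Then
$$B=f_1+\alpha h+\beta t_1,\qquad \alpha^2+2\beta^2=5 .$$
The last equation has no integer solution.

**Even $m\ge2$.** The blocks are $x_1,x_3,\dots,x_{m-1},B,z$, so
$$B=f_1+h+t_1+t_2 .$$
Since $A\cdot y=A\cdot z=0$, the entries of $A$ on $f_1,f_2,f_3$ are $(k,-k,k)$ for some $k$. Since $C\cdot y=0$, $C\cdot z=1$ and $C\cdot C=3$, the entries of $C$ there are $(-1,1,0)$ or $(0,0,1)$.

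The rest of $C$ is an integer combination of the orthogonal vectors $h,t_1,t_2,g$, whose squares are $1,2,2,m$. The conditions $C\cdot C=3$ and $C\cdot B=0$ leave two possibilities.

* *$C=-f_1+f_2+h$.* Then $A\cdot C=0$ gives $A\cdot h=2k$. Hence $1=A\cdot B\equiv3k\pmod2$, so $k\ne0$. This gives $4=A\cdot A\ge7k^2\ge7$, a contradiction.

* *$m=2$ and $C=f_3\pm(g_1-g_2)$.* Since $A\cdot(g_1+g_2)=1$ and $A\cdot C=0$, the integer $k$ is odd. The $f_i$ contribute at least $3$ to $A\cdot A=4$, and the $g_i$ contribute at least $1$, so $A$ vanishes elsewhere. The five basis vectors $x_1,A,y,z,C$ therefore lie in the copy of $\mathbb Z^5$ spanned by $g_1,g_2,f_1,f_2,f_3$. By primitivity they generate it, so their Gram determinant is $1$. But they form two orthogonal chains, with weights $(2,4)$ and $(2,2,3)$, so that determinant is $7\cdot7$. This is a contradiction. ∎

## 5. Proof of the theorem

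The values of $m$ in Proposition 5 are exactly $2$, $4$ and the integers $m\ge6$. For these, Proposition 5 and (2) give $u(P_m)=3$, and so $u(T)+u(P_m)=4$. Proposition 3 gives $u(T\# P_m)\le3$.

The determinants $104m+37$ show that the knots $P_m$ are nontrivial and pairwise distinct. They are prime because nontrivial two-bridge knots are prime [Sch]. Finally, $T\# P_m$ is composite, so Scharlemann's theorem gives $u(T\# P_m)\ge2$. ∎
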